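\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\Gamma}
\newcommand{\F}{\mathrm{F}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Automorphisms of residually free groups]{Automorphism groups of finitely presented residually free groups}
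\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the automorphism group of a finitely presented residually free group need not be finitely generated. More precisely, we determine all the pairs that occur as the finiteness lengths of such a group $S$ and of $\Out(S)$. The only restriction is that $\Out(S)$ is of type $\F_\infty$ whenever $S$ is. Every admissible pair is realized by a subgroup of a direct product of free groups of rank two.

We also show that there are smooth complex projective varieties, in every dimension at least two, whose fundamental groups are residually free and have infinitely generated outer automorphism groups.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the finiteness properties of automorphism groups of residually free groups. A group is \emph{residually free} if its homomorphisms to free groups separate its elements. The basic examples are the \emph{limit groups}: the finitely generated groups in which each finite subset is mapped injectively by some homomorphism to a free group. By a theorem of Baumslag, Myasnikov and Remeslennikov \cite{BMR}, every finitely generated residually free group lies in a direct product of finitely many limit groups.

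The automorphism groups of limit groups are as well behaved as those of free groups and surface groups. Bumagin, Kharlampovich and Miasnikov \cite{BKM} described them effectively, and Guirardel and Levitt \cite{GL} proved that the outer automorphism group of a limit group has a subgroup of finite index with a finite classifying space. The work of Bridson, Howie, Miller and Short \cite{BHMS1,BHMS2} shows that much of the theory of limit groups extends to finitely presented residually free groups. In particular, such a group embeds canonically, modulo its centre, in a product of limit groups, and it contains a term of the lower central series of a subgroup of finite index in that product.

These results leave a basic question open: \emph{is the automorphism group of a finitely presented residually free group finitely presented, or at least finitely generated?} For finitely presented groups in general the answer is no. The first counterexample is due to Lewin \cite{Le}, and Collins and Levin \cite{CL} found others among the Baumslag--Solitar groups. We know of no earlier treatment of the residually free case, and of no place where the question is posed in print.

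We answer it in the negative, and we settle the corresponding question for all the higher finiteness properties. A group is of \emph{type $\F_k$} if it has a classifying space with finite $k$-skeleton. Its \emph{finiteness length} $\ell(G)\in\{0,1,2,\dots,\infty\}$ is the supremum of such $k$. Thus $\ell(G)=0$ means that $G$ is not finitely generated, and $\ell(G)\ge 2$ means that $G$ is finitely presented.

\begin{letterthm}\label{t:main}
As $S$ ranges over the finitely presented residually free groups, the values taken by the pair $\big(\ell(S),\ell(\Out(S))\big)$ are precisely $(\infty,\infty)$ and the pairs $(m,k)$ with $2\le m<\infty$ and $0\le k\le\infty$. Each value is attained by a subgroup of a direct product of finitely many free groups of rank $2$.
\end{letterthm}

\begin{lettercor}\label{c:aut}
For every integer $k\ge 0$ there is a finitely presented subgroup $S$ of a direct product of free groups such that $\Aut(S)$ is of type $\F_k$ but not of type $\F_{k+1}$.
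\end{lettercor}

The main part of the proof is the construction of a family of groups whose outer automorphism groups can be computed up to finite index. Throughout the article, $F$ is the free group of rank $2$.

\begin{letterthm}\label{t:exs}
There are a finitely generated non-abelian free group $\Phi$ and a non-zero homomorphism $\tau$ from $\Phi$ to a rational vector space with the following property. Let $n\ge 3$ and $2\le d\le n$, and put $e_1=\dots=e_{n-1}=1$ and $e_n=1-n$. Then there is a subgroup $S(n,d)\subset F^n$ such that:
\begin{enumerate}
\item $\ell(S(n,d))=\min\{d,n-1\}$;
\item $\Out(S(n,d))$ has a subgroup of finite index isomorphic to
$$P(n,d)=\Big\{(\alpha_j)\in\Phi^n\ \Big|\ \sum_{j=1}^n e_j\,j^s\,\tau(\alpha_j)=0\ \text{ for }0\le s<d\Big\};$$
\item $\ell(\Out(S(n,d)))=n-d$.
\end{enumerate}
\end{letterthm}

For example, $S(3,3)\subset F\times F\times F$ is finitely presented, and its outer automorphism group is virtually a direct product of three free groups of infinite rank. The number of factors cannot be reduced (Remark \ref{r:two}).

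The groups $S(n,d)$ are cut out by linear conditions on the homology of a subgroup of finite index in $F^n$. We find a quotient $A\oplus B$ of the homology of a finite-index subgroup of $F$ on which a finite-index subgroup of $\Aut(F)$ acts by shears $(a,b)\mapsto(a,b+\tau(\alpha)a)$. We then require the $A$-coordinates to be the values of a polynomial of degree less than $d$, and impose one linear relation on the $B$-coordinates. The shears that respect these conditions are those orthogonal to all such polynomials. So $S(n,d)$ is governed by a Reed--Solomon code and $\Out(S(n,d))$ by the dual code, which accounts for the numbers $d$ and $n-d$.

The passage to a subgroup of finite index is unavoidable when the factors are free, as the first part of the next theorem shows. With surface groups of genus two it is not needed.

\begin{letterthm}\label{t:normal}
\leavevmode
\begin{enumerate}
\item Let $D$ be a finite direct product of finitely generated non-abelian free groups and closed orientable surface groups of genus at least $3$. If $S\subset D$ contains $[D,D]$ and projects onto each factor, then $\Aut(S)$ is finitely generated.
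\item For every $r\ge 3$ there is a smooth complex projective variety of dimension $r-1$ whose fundamental group $G$ lies in a direct product of $r$ surface groups of genus $2$, and for which $\Out(G)$ is not finitely generated.
\end{enumerate}
\end{letterthm}

The varieties in (2) were constructed by Dimca, Papadima and Suciu \cite{DPS}. Our contribution is the statement about $\Out(G)$, which rests on Mess's description of the Torelli group in genus two \cite{Me}.

Section \ref{s:prelim} collects what we need about subdirect products. The module $A\oplus B$ is constructed in Section \ref{s:module}, and Theorem \ref{t:exs} is proved in Section \ref{s:exs}. In Section \ref{s:char} we treat groups of type $\F_\infty$ and deduce Theorem \ref{t:main} and Corollary \ref{c:aut}. Section \ref{s:normal} contains the proof of Theorem \ref{t:normal}.

\section{Subdirect products and their automorphisms}\label{s:prelim}

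Let $D=\G_1\times\dots\times\G_n$. For $J\subset\{1,\dots,n\}$ we write $p_J$ for the projection of $D$ to $\prod_{j\in J}\G_j$, and we abbreviate $p_{\{j\}}$ to $p_j$. A subgroup $S\subset D$ is a \emph{full subdirect product} if $p_j(S)=\G_j$ and $S\cap\G_j\ne 1$ for all $j$. It \emph{virtually surjects to $s$-tuples} if $p_J(S)$ has finite index whenever $|J|=s$.

\subsection{Finiteness properties}

The finiteness length of a group is unchanged on passing to a subgroup of finite index. In an exact sequence $1\to K\to G\to Q\to 1$, if $K$ and $Q$ are of type $\F_k$ then so is $G$. If $K$ is of type $\F_k$ and $G$ is of type $\F_{k+1}$, then $Q$ is of type $\F_{k+1}$. These facts can be found in \cite[Section 7.2]{Ge}, and we use them freely. We also need the following two theorems.

\begin{theorem}\label{t:vs}
Let $S\subset\G_1\times\dots\times\G_n$ be a full subdirect product of non-abelian limit groups, and let $2\le s\le n$. Then $S$ is of type $\F_s$ if and only if it virtually surjects to $s$-tuples.
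\end{theorem}

For $s=2$ this is due to Bridson, Howie, Miller and Short \cite[Theorems B and E]{BHMS2}. For general $s$, the necessity of the condition was proved by Kochloukova \cite{Ko}, assuming only type $\FP_s$. Its sufficiency is a case of the Virtual Surjection Theorem, which was conjectured and partly proved by Kuckuck \cite{Ku}, and proved in full by Cohen and Shusterman \cite[Theorem 1.3]{CS}.

\begin{theorem}\label{t:GL}
If $\G$ is a limit group, then $\G$, $\Out(\G)$ and $\Aut(\G)$ are of type $\F_\infty$.
\end{theorem}

The statement for $\G$ is a standard consequence of the structure theory of limit groups \cite{Se}. The statement for $\Out(\G)$ is in \cite{GL}. The statement for $\Aut(\G)$ follows, since $\Inn(\G)$ is trivial or isomorphic to $\G$.

\subsection{Extending automorphisms}

Write $\Aut_\times(D)$ for the group of automorphisms of $D$ that permute the factors $\G_j$. It contains $\prod_j\Aut(\G_j)$ as a subgroup of finite index. The following lemma and its proof are taken from \cite[Section 6]{BHMS2}; see also \cite{BM}.

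\begin{lemma}\label{l:extend}
If $S\subset D$ is a full subdirect product of non-abelian limit groups, then restriction is an isomorphism from the stabilizer of $S$ in $\Aut_\times(D)$ to $\Aut(S)$.
\end{lemma}

\begin{proof}
In a non-abelian limit group, a non-commuting pair of elements has trivial centralizer, and there are no non-trivial abelian normal subgroups. Put $L_j=S\cap\G_j$ and $M_j=S\cap\ker p_j$. Then $L_j$ is non-trivial and normal in $\G_j$, so it is non-abelian.

If $g,h\in S$ do not commute, then $p_j(g)$ and $p_j(h)$ do not commute for some $j$, and the centralizer of $\{g,h\}$ in $S$ lies in $M_j$. It equals $M_j$ if $g,h\in L_j$. No $M_i$ is contained in another $M_j$, because $L_j\subset M_i$ for $i\ne j$. Hence the $M_j$ are exactly the maximal centralizers of non-commuting pairs.

An automorphism of $S$ therefore permutes the $M_j$ and induces isomorphisms between the quotients $S/M_j=\G_j$. Together these define an extension of it in $\Aut_\times(D)$. If an element of $\Aut_\times(D)$ is the identity on $S$, then it preserves each factor because $L_j\neq 1$, and it is the identity on each factor because $p_j(S)=\G_j$.
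\end{proof}

From now on we identify $\Aut(S)$ with this stabilizer.

\section{A unipotent module}\label{s:module}

If $N\subset F$ is a characteristic subgroup of finite index, then both $\Aut(F)$ and $F/N$ act on $H_1(N;\Q)$. Representations of this kind were studied by Grunewald and Lubotzky \cite{GrL}. Hubert and Schmith\"usen \cite{HS} used the stabilizers of homology classes in finite covers of the punctured torus to produce infinitely generated Veech groups. We need a quotient of $H_1(N;\Q)$ on which the action is virtually unipotent but not finite. Recall Nielsen's theorem that $\Out(F)=\GL_2(\Z)$.

\begin{prop}\label{p:module}
There are a characteristic subgroup $N\subset F$ with finite quotient $\Delta=F/N$, a subgroup $\Phi\subset\Aut(F)$, and a quotient $V$ of the vector space $H_1(N;\Q)$ such that:
\begin{enumerate}
\item $\Phi$ is free, maps isomorphically onto a subgroup of finite index in $\Out(F)$, and acts trivially on $\Delta$;
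\item the actions of $\Delta$ and $\Phi$ on $H_1(N;\Q)$ commute and descend to $V$;
\item there are a decomposition $V=A\oplus B$ into $\Q\Delta$-modules and a non-zero homomorphism $\tau:\Phi\to\Hom_\Delta(A,B)$ with
$$\alpha(a,b)=(a,\ b+\tau(\alpha)a)\qquad(\alpha\in\Phi,\ a\in A,\ b\in B);$$
\item $V^\Delta=0$.
\end{enumerate}
\end{prop}

The module comes from the four-punctured sphere. The calculation in the next subsection is a classical degenerate case of hypergeometric monodromy, in which one obtains a Euclidean triangle group; compare \cite{McM}. We move from the sphere to the torus through a common finite cover, a device also used by Asada \cite{As}.

\subsection{The four-punctured sphere}

Let $\Sigma$ be a sphere with four punctures. Its fundamental group $\Pi$ is free on generators $x,y,z$, where $x,y,z$ and $(xyz)^{-1}$ are the standard loops around the punctures. Let $\mathcal P\subset\Aut(\Pi)$ be the preimage of the pure mapping class group of $\Sigma$. Every element of $\mathcal P$ preserves the conjugacy classes of $x$, $y$ and $z$. The Dehn twists about the curves $xy$ and $yz$, in the appropriate directions, are represented by the following elements of $\mathcal P$:
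\begin{align*}
\sigma&:\ x\mapsto x,\quad y\mapsto y,\quad z\mapsto (xy)^{-1}z(xy),\\
\sigma'&:\ x\mapsto x,\quad y\mapsto (yz)y(yz)^{-1},\quad z\mapsto (yz)z(yz)^{-1}.
\end{align*}

Let $\omega=e^{2\pi i/3}$, and define $\chi:\Pi\to\C^\times$ by $\chi(x)=\chi(y)=\omega$ and $\chi(z)=1$. This character is $\mathcal P$-invariant, so $\mathcal P$ acts by precomposition on $W=H^1(\Pi;\C_\chi)$.

\begin{lemma}\label{l:tri}
The space $W$ has dimension $2$. In a suitable basis, the image of $\mathcal P$ in $\GL(W)$ is an infinite group of triangular matrices whose diagonal entries are sixth roots of unity. The image of $\Inn(\Pi)$ is finite.
\end{lemma}

\begin{proof}
A cocycle is a function $f:\Pi\to\C$ with $f(gh)=f(g)+\chi(g)f(h)$. Its values at $x,y,z$ may be prescribed freely, and it is a coboundary exactly when $f(x)=f(y)$ and $f(z)=0$. So
$$\xi=f(x)-f(y),\qquad \eta=f(z)$$
are coordinates on $W$. The cocycle identity gives
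\begin{equation}\label{e:conj}
f(ghg^{-1})=(1-\chi(h))f(g)+\chi(g)f(h).
\end{equation}
In particular, conjugation by $g$ acts on $W$ as the scalar $\chi(g)$.

Taking $h=z$ in \eqref{e:conj}, we see that each element of $\mathcal P$ multiplies $\eta$ by a power of $\omega$, so its matrix is triangular. The values of $f$ are $\Z[\omega]$-linear combinations of $f(x),f(y),f(z)$. Hence this matrix and its inverse have entries in $\Z[\omega]$. The diagonal entries are therefore units of $\Z[\omega]$, that is, sixth roots of unity.

Finally, $f(yz)=f(y)+\omega\eta$, so \eqref{e:conj} gives $f(\sigma'(y))=f(y)+\omega(1-\omega)\eta$. Thus $\sigma$ and $\sigma'$ act by
$$(\xi,\eta)\mapsto(\xi,\ \omega\eta)\qquad\text{and}\qquad(\xi,\eta)\mapsto(\xi-\omega(1-\omega)\eta,\ \omega\eta).$$
These matrices are distinct and have the same diagonal. The product of one with the inverse of the other is a non-trivial unipotent matrix, which has infinite order.
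\end{proof}

\subsection{Proof of Proposition \ref{p:module}}

Let $X=\R^2\smallsetminus\Z^2$ and put
$$T=X/\Z^2,\qquad T'=X/(2\Z)^2,\qquad \Sigma=T'/\{\pm1\}.$$
Then $T$ is a once-punctured torus, $\Sigma$ is a four-punctured sphere, and the maps $T'\to T$ and $T'\to\Sigma$ are unramified covers of degrees $4$ and $2$. Take the images of $(1/3,0)$ as base points. Then $F'=\pi_1T'$ is a subgroup of finite index in both $F=\pi_1T$ and $\Pi=\pi_1\Sigma$.

Write $\G(q)$ for the principal congruence subgroup of level $q$ in $\SL_2(\Z)$. The linear action of $\G(6)$ on $X$ descends to $T$, $T'$ and $\Sigma$, and fixes the base points. So $\G(6)$ acts on $F$ and on $\Pi$, and the two actions agree on $F'$. The composite $\G(6)\to\Aut(F)\to\GL_2(\Z)$ is the inclusion, and we regard the free group $\G(6)$ as a subgroup of $\Aut(F)$.

The linear action identifies $\G(2)/\{\pm1\}$ with the pure mapping class group of $\Sigma$ \cite[Proposition 2.7]{FM}. Hence the image of $\G(6)$ in $\Aut(\Pi)$, together with $\Inn(\Pi)$, generates a subgroup of finite index in $\mathcal P$. By Lemma \ref{l:tri}, $\G(6)$ has infinite image in $\GL(W)$.

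Choose a characteristic subgroup $N$ of finite index in $F$ with $N\subset F'\cap\ker\chi$. Let $\Phi$ be the subgroup of $\G(6)$ that acts trivially on $\Delta=F/N$ and by unitriangular matrices on $W$. It has finite index in $\G(6)$, so (1) holds and $\Phi$ acts non-trivially on $W$. Since $\Phi$ acts trivially on $\Delta$, the actions of $\Phi$ and $\Delta$ on $\widetilde V=H_1(N;\Q)$ commute.

As $N$ has finite index in $\Pi$, restriction embeds $W$ in $H^1(N;\C)=\Hom_\Q(\widetilde V,\C)$, and it does so $\Phi$-equivariantly. Define
$$V_0=\{v\in\widetilde V\mid f(\delta v)=0\text{ for all }f\in W,\ \delta\in\Delta\},\qquad V=\widetilde V/V_0 .$$
The subspace $V_0$ is invariant under $\Delta$ and $\Phi$, which proves (2).

For $\alpha,\beta\in\Phi$ and $f\in W$ we have $f\circ(\alpha-1)(\beta-1)=0$. Since $\Phi$ commutes with $\Delta$, it follows that $(\alpha-1)(\beta-1)$ annihilates $V$. On the other hand $f\circ(\alpha-1)\ne0$ for some $f$ and $\alpha$, so $\Phi$ acts non-trivially on $V$. Let $B=V^\Phi$. This is a $\Q\Delta$-submodule that contains $(\beta-1)V$ for all $\beta\in\Phi$. Choose a $\Delta$-invariant complement $A$, and let $\tau(\alpha)$ be the restriction of $\alpha-1$ to $A$. Then (3) holds.

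By transfer, the inclusion $N\subset F$ induces an isomorphism $\widetilde V^\Delta\cong H_1(F;\Q)$. So $V^\Delta$ is a $\Phi$-equivariant quotient of $H_1(F;\Q)=\Q^2$. If $\alpha\in\Phi$ is a hyperbolic matrix, then $\alpha-1$ is invertible on $\Q^2$, hence on $V^\Delta$. But $\alpha-1$ is nilpotent on $V$. This proves (4). \qed

\subsection{An affine action}\label{ss:affine}

We let $F$ act on $V$ through $\Delta$. Since $\Delta$ is finite, restriction is an isomorphism $H^1(F;V)\to\Hom_\Delta(\widetilde V,V)$. Thus there is a map $c:F\to V$ that satisfies
$$c(gh)=c(g)+g\,c(h)$$
and restricts to the natural homomorphism $N\to V$. The image $\Lambda=c(N)$ is a lattice that spans $V$ and is invariant under $\Delta$ and $\Phi$. The set $c(F)$ is a finite union of cosets of $\Lambda$, so it lies in $q^{-1}\Lambda$ for some positive integer $q$.

Write $\ad(h)$ for the automorphism $g\mapsto hgh^{-1}$, and put
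$$\cA=\ad(N)\rtimes\Phi\subset\Aut(F).$$
This subgroup has finite index, and $\cA\cap\Inn(F)=\ad(N)$. It acts trivially on $\Delta$, and it acts on $V$ through its quotient $\Phi$.

\begin{lemma}\label{l:affine}
For each $\alpha\in\cA$ there is a unique $u(\alpha)\in V$ such that
\begin{equation}\label{e:affine}
c(\alpha(g))=\alpha\,c(g)+(1-g)\,u(\alpha)\qquad\text{for all }g\in F.
\end{equation}
Moreover $u(\alpha\beta)=u(\alpha)+\alpha\,u(\beta)$, and $u(\ad(h))=c(h)$ for $h\in N$. After replacing $\Phi$ by a subgroup of finite index, we have $u(\Phi)\subset\Lambda$.
\end{lemma}

\begin{proof}
Both $g\mapsto c(\alpha(g))$ and $g\mapsto\alpha\,c(g)$ are cocycles, and they agree on $N$. Their difference is therefore a cocycle on the finite group $\Delta$, hence a coboundary. This gives $u(\alpha)$, which is unique because $V^\Delta=0$. The formula for $u(\alpha\beta)$ follows by applying \eqref{e:affine} twice. For $h\in N$ we have $c(hgh^{-1})=c(g)+(1-g)c(h)$, so $u(\ad(h))=c(h)$.

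Now sum \eqref{e:affine} over a transversal for $N$ in $F$. As $\sum_{\delta\in\Delta}\delta$ annihilates $V$, we obtain $|\Delta|\,u(\alpha)\in q^{-1}\Lambda$. Put $\Lambda'=(q|\Delta|)^{-1}\Lambda$. The formula $v\mapsto\alpha v+u(\alpha)$ defines an action of $\Phi$ on the finite set $\Lambda'/\Lambda$, and we replace $\Phi$ by the stabilizer of $0$.
\end{proof}

We make this replacement once and for all, and we redefine $\cA$ accordingly. Proposition \ref{p:module} remains true, since $\tau$ takes values in a torsion-free group.

\section{The examples}\label{s:exs}

In this section we prove Theorem \ref{t:exs}, with $\Phi$ and $\tau$ as above. Fix $n\ge3$ and $2\le d\le n$. All that matters about the integers $e_1,\dots,e_n$ is that they are non-zero and have sum zero.

\subsection{The groups $S(n,d)$}

Let $U_A\subset A^n$ be the set of $n$-tuples of the form $(f(1),\dots,f(n))$, where $f(t)$ is a polynomial of degree less than $d$ with coefficients in $A$. Put
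$$U_B=\Big\{(b_j)\in B^n\ \Big|\ \sum_j e_jb_j=0\Big\},\qquad U=U_A\oplus U_B\subset V^n .$$
The subspace $U$ is invariant under the diagonal action of $\Delta$, and it contains the diagonal copy of $V$. For $g=(g_1,\dots,g_n)\in F^n$ write $c(g)=(c(g_1),\dots,c(g_n))$, and define
$$S=S(n,d)=\{g\in F^n\mid g_1N=\dots=g_nN\ \text{ and }\ c(g)\in U\}.$$
On the group of $n$-tuples with $g_1N=\dots=g_nN$, the map $g\mapsto(c(g),g_1N)$ is a homomorphism to $V^n\rtimes\Delta$. The set $S$ is the preimage of $U\rtimes\Delta$, so it is a subgroup. It contains the diagonal copy of $F$ and it contains $[N,N]^n$. Hence it is a full subdirect product.

Let $S_0=S\cap N^n$. This subgroup has finite index in $S$, and $c(S_0)=U\cap\Lambda^n$ spans $U$.

\begin{prop}[= Theorem \ref{t:exs}(1)]\label{p:S}
$\ell(S)=\min\{d,n-1\}$.
\end{prop}

\begin{proof}
Let $J\subset\{1,\dots,n\}$. The group $p_J(S_0)$ contains the kernel of $c:N^J\to\Lambda^J$. So $p_J(S)$ has finite index in $F^J$ if and only if $U$ projects onto $V^J$.

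Both $A$ and $B$ are non-zero, because $\tau\neq0$. By Lagrange interpolation, $U_A$ projects onto $A^J$ exactly when $|J|\le d$. Since the $e_j$ are non-zero, $U_B$ projects onto $B^J$ exactly when $|J|\le n-1$. As $2\le\min\{d,n-1\}<n$, the result follows from Theorem \ref{t:vs}.
\end{proof}

\subsection{The outer automorphism group}

\begin{lemma}\label{l:stabU}
The stabilizer of $U$ in $\Phi^n$ is $P(n,d)$.
\end{lemma}

\begin{proof}
An element $(\alpha_j)\in\Phi^n$ fixes $U_B$ pointwise, and it sends the vector of $U_A$ with entries $(f(j),0)$ to the vector with entries $(f(j),\tau(\alpha_j)f(j))$. So it preserves $U$ if and only if $\sum_je_j\tau(\alpha_j)f(j)=0$ for every $f$ of degree less than $d$. It suffices to test this on the monomials $f(t)=t^sa$ with $a\in A$ and $0\le s<d$. This gives the equations that define $P(n,d)$.
\end{proof}

For $\alpha=(\alpha_j)\in\cA^n$ write $u(\alpha)=(u(\alpha_1),\dots,u(\alpha_n))$.

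\begin{lemma}\label{l:stabS}
An element $\alpha\in\cA^n$ satisfies $\alpha(S)=S$ if and only if $\alpha U=U$ and $u(\alpha)\in U$.
\end{lemma}

\begin{proof}
Suppose that all the coordinates of $g\in F^n$ have the same image $\delta\in\Delta$. Then so do those of $\alpha(g)$, and \eqref{e:affine} reads
\begin{equation}\label{e:n}
c(\alpha(g))=\alpha\,c(g)+(1-\delta)\,u(\alpha).
\end{equation}
If $\alpha U=U$ and $u(\alpha)\in U$, this shows that $c(\alpha(g))\in U$ exactly when $c(g)\in U$. Hence $\alpha(S)=S$.

Conversely, suppose that $\alpha(S)=S$. Applying \eqref{e:n} to the elements of $S_0$ gives $\alpha U=U$. Applying it to the diagonal elements of $S$ then gives $(1-\delta)u(\alpha)\in U$ for all $\delta\in\Delta$. The sum of these vectors is $|\Delta|\,u(\alpha)$, because $V^\Delta=0$. So $u(\alpha)\in U$.
\end{proof}

\begin{theorem}[= Theorem \ref{t:exs}(2)]\label{t:out}
$\Out(S)$ has a subgroup of finite index isomorphic to $P(n,d)$.
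\end{theorem}

\begin{proof}
By Lemma \ref{l:extend}, the group $\mathcal G=\Aut(S)\cap\cA^n$ has finite index in $\Aut(S)$. Since $\cA\cap\Inn(F)=\ad(N)$, we have $\mathcal G\cap\Inn(S)=\ad(S_0)$. Thus $\mathcal G/\ad(S_0)$ is a subgroup of finite index in $\Out(S)$.

Consider the homomorphism $\mathcal G\to\Phi^n$ obtained by restricting the projection $\cA^n\to\Phi^n$. By Lemmas \ref{l:affine} and \ref{l:stabS}, its kernel consists of the $\ad(h)$ with $h\in N^n$ and $c(h)\in U$. This is $\ad(S_0)$.

By Lemmas \ref{l:stabU} and \ref{l:stabS}, its image lies in $P(n,d)$. Conversely, let $\alpha\in P(n,d)$. Since $u(\alpha)\in\Lambda^n$, there is $h\in N^n$ with $c(h)=-u(\alpha)$. Then $\ad(h)\alpha$ preserves $U$, and $u(\ad(h)\alpha)=c(h)+u(\alpha)=0$. So $\ad(h)\alpha$ belongs to $\mathcal G$, and it maps to $\alpha$. Therefore $\mathcal G/\ad(S_0)\cong P(n,d)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:exs}(3)}

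Put $P=P(n,d)$ and $k=n-d$. By Theorem \ref{t:out}, we must show that $\ell(P)=k$. The image $\Theta=\tau(\Phi)$ is a non-trivial finitely generated free abelian group. The kernel $K$ of $\tau$ is a non-trivial normal subgroup of infinite index in $\Phi$, so it is free of infinite rank.

Every $d\times d$ minor of the $d\times n$ matrix $(e_j\,j^s)$ is a non-zero multiple of a Vandermonde determinant, and so is non-zero. Hence, in a solution $(\theta_j)\in(\Theta\otimes\Q)^n$ of the equations $\sum_je_j\,j^s\theta_j=0$, any $k$ coordinates can be prescribed freely, and they determine the others. Since $P$ contains $K^n$, it follows that $p_J(P)$ has finite index in $\Phi^J$ if and only if $|J|\le k$.

If $k=0$ then $P=K^n$, which is not finitely generated.

If $k\ge1$ then $P$ is a full subdirect product of the finitely generated non-abelian free groups $p_j(P)$. By Theorem \ref{t:vs}, it is not of type $\F_{k+1}$, and it is of type $\F_k$ provided that $k\ge2$.

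It remains to see that $P$ is finitely generated when $k=1$. The quotient $p_j(P)/K$ is finitely generated abelian, so $K$ is the normal closure in $p_j(P)$ of a finite set $Y_j$. We regard $Y_j$ as a subset of the $j$-th factor of $K^n$. Choose a finite set $Y\subset P$ that contains all the $Y_j$ and whose images generate $P/K^n$ and each $p_j(P)$. Then $\langle Y\rangle$ contains every factor of $K^n$ and maps onto $P/K^n$, so it equals $P$. \qed

\section{The possible finiteness lengths}\label{s:char}

\subsection{Groups of type $\F_\infty$}

\begin{prop}\label{p:infty}
If $S$ is a residually free group of type $\F_\infty$, then $\Aut(S)$ and $\Out(S)$ are of type $\F_\infty$.
\end{prop}

\begin{proof}
Let $Z$ be the centre of $S$ and put $Q=S/Z$. By \cite[Theorem A(1)]{BHMS2}, the group $Z$ embeds in $H_1(S;\Z)/(\text{torsion})$, and $Q$ is a full subdirect product in some $D=\G_1\times\dots\times\G_n$, where $n\ge0$ and the $\G_j$ are non-abelian limit groups. In particular $Z$ is free abelian of finite rank, so $Q$ is of type $\F_\infty$. It follows that $Q$ has finite index in $D$: this is clear if $n\le1$, and otherwise it is the case $s=n$ of Theorem \ref{t:vs}.

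The group $D$ has only finitely many subgroups of a given index. So Lemma \ref{l:extend} shows that $\Aut(Q)$ has finite index in $\Aut_\times(D)$, which is of type $\F_\infty$ by Theorem \ref{t:GL}.

The natural map $\Aut(S)\to\Aut(Z)\times\Aut(Q)$ has kernel $\Hom(Q,Z)$, which is free abelian of finite rank. Its image is the stabilizer of the class $\varepsilon\in H^2(Q;Z)$ of the central extension. Since $Z$ embeds in a free abelian quotient of $S$, there is a homomorphism $S\to Z$ that restricts on $Z$ to multiplication by a positive integer. That integer annihilates $\varepsilon$. The torsion subgroup of $H^2(Q;Z)$ is finite, so the stabilizer of $\varepsilon$ has finite index. Hence $\Aut(S)$ is of type $\F_\infty$. So is $\Out(S)$, because $\Inn(S)\cong Q$.
\end{proof}

\begin{remark}\label{r:two}
By Theorem \ref{t:vs}, a finitely presented full subdirect product of two non-abelian limit groups has finite index in the product, and so is of type $\F_\infty$. Thus $S(3,3)$ has the least number of factors for which any finiteness property of the automorphism group can fail.
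\end{remark}

\subsection{Proofs of Theorem \ref{t:main} and Corollary \ref{c:aut}}

Proposition \ref{p:infty} shows that no pairs occur other than those listed in Theorem \ref{t:main}. The pair $(\infty,\infty)$ is realized by $F$. Now let $2\le m<\infty$. By Theorem \ref{t:exs}, the group $S(m+1,m+1)$ realizes $(m,0)$, and $S(m+k,m)$ realizes $(m,k)$ for $1\le k<\infty$.

The pair $(m,\infty)$ is realized by a Stallings--Bieri group. Fix an epimorphism $\phi:F\to\Z$, and let $S$ be the kernel of the map $F^{m+1}\to\Z$ given by $(g_j)\mapsto\sum_j\phi(g_j)$. It has infinite index and surjects to $m$-tuples, so $\ell(S)=m$. The automorphisms of $S$ that preserve each factor define a subgroup of finite index in $\Out(S)$. This subgroup maps to $\Out(F)^{m+1}$ with kernel $F^{m+1}/S\cong\Z$. Each such automorphism preserves the intersection of $S$ with each factor, which is $\ker\phi$. So each of its coordinates in $\GL_2(\Z)$ preserves a fixed rational line, and the stabilizer of that line is virtually cyclic. Hence $\Out(S)$ is virtually polycyclic, and in particular of type $\F_\infty$. This proves Theorem \ref{t:main}.

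For Corollary \ref{c:aut}, choose $S$ as above with $\ell(\Out(S))=k$ and $\ell(S)\ge\max\{k,2\}$. As $S$ has trivial centre, there is an exact sequence
$$1\to S\to\Aut(S)\to\Out(S)\to1 .$$
The outer terms are of type $\F_k$, so $\Aut(S)$ is too. If $\Aut(S)$ were of type $\F_{k+1}$, then $\Out(S)$ would be as well. \qed

\section{Normal subgroups and projective varieties}\label{s:normal}

\subsection{Proof of Theorem \ref{t:normal}(1)}

Write $D=\G_1\times\dots\times\G_n$. The hypotheses imply that $S$ is a full subdirect product. Let $\mathcal G\subset\Aut(S)$ be the subgroup of finite index that preserves each factor and the orientation of each surface.

Let $\mathcal I_j$ be the kernel of the action of $\Aut(\G_j)$ on $H_1(\G_j;\Z)$. This group is finitely generated. For free groups that is a theorem of Nielsen and Magnus \cite[Section 3.5]{MKS}. For surface groups $\mathcal I_j/\Inn(\G_j)$ is the Torelli group, which is finitely generated in genus at least $3$ by a theorem of Johnson \cite{J2}.

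Since $S$ contains $[D,D]$, the group $\mathcal G$ contains $\prod_j\mathcal I_j$. The quotient is the stabilizer of $\overline S=S/[D,D]\subset H_1(D;\Z)$ in a product of groups of the form $\GL_r(\Z)$ and $\Sp_{2g}(\Z)$. The stabilizer of the subspace $\overline S\otimes\Q$ is the group of integer points of a linear algebraic group over $\Q$, so it is finitely generated \cite{BHC}. The stabilizer of $\overline S$ has finite index in it, because the saturation of $\overline S$ has only finitely many subgroups of each index. Hence $\mathcal G$ is finitely generated. \qed

\begin{remark}
This applies to the subgroup $S_0\subset N^3$ of $S(3,3)$. Thus $\Out(S_0)$ is finitely generated although $\Out(S(3,3))$ is not. So finite generation of the outer automorphism group is not a commensurability invariant of finitely presented residually free groups.
\end{remark}

\subsection{Proof of Theorem \ref{t:normal}(2)}

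Let $E$ be an elliptic curve and let $r\ge3$. We use the genus two case of the construction of Dimca, Papadima and Suciu \cite{DPS}. It provides ramified double covers $f_j:C_j\to E$ for $1\le j\le r$, with each $C_j$ of genus $2$, such that the following holds. The generic fibre of
$$h:C_1\times\dots\times C_r\to E,\qquad h(x_1,\dots,x_r)=\sum_jf_j(x_j),$$
is a connected smooth projective variety of dimension $r-1$, and its fundamental group is
$$G=\ker\big(h_*:\pi_1C_1\times\dots\times\pi_1C_r\to\pi_1E\big).$$
A ramified double cover is surjective on fundamental groups, so $G$ is a full subdirect product.

By Lemma \ref{l:extend}, the automorphisms of $G$ that preserve each factor and its orientation define a subgroup of finite index in $\Out(G)$. This subgroup maps to the mapping class group of $C_1$, and we denote its image by $M$. It suffices to prove that $M$ is not finitely generated.

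The group $M$ contains the Torelli group $\mathcal T$ of $C_1$. Indeed, an automorphism of $\pi_1C_1$ that acts trivially on homology, extended by the identity on the other factors, preserves $h_*$. Put $\overline M=M/\mathcal T$.

We claim that $\overline M$ is finitely presented. Write $H_j=H_1(C_j;\Z)$, and let $K_j\subset H_j$ be the kernel of $f_{j*}$. It is the orthogonal complement of the image of the transfer, on which the intersection form is non-degenerate. So $H_j\otimes\Q$ is the direct sum of the symplectic planes $K_j\otimes\Q$ and $K_j^\perp\otimes\Q$, and $f_{j*}$ identifies the second plane with $H_1(E;\Q)$. The group $\overline M$ preserves $K_1$, which is the image of $G\cap\pi_1C_1$. It therefore embeds in
$$\SL(K_1)\times\SL(H_1(E;\Z))\cong\SL_2(\Z)\times\SL_2(\Z).$$

Conversely, let $(g',g)$ be an element of this product. Let $\gamma_j$ be the symplectic map of $H_j\otimes\Q$ that acts as $g$ on $K_j^\perp\otimes\Q$, and that acts on $K_j\otimes\Q$ as $g'$ if $j=1$ and as the identity otherwise. If $g$ and $g'$ are congruent to the identity modulo a suitable fixed integer, then each $\gamma_j$ preserves $H_j$. It is then induced by an orientation-preserving automorphism $\alpha_j$ of $\pi_1C_j$. We have $h_*\circ(\alpha_1,\dots,\alpha_r)=g\circ h_*$, so $(\alpha_1,\dots,\alpha_r)$ preserves $G$. Thus $\overline M$ has finite index in $\SL_2(\Z)\times\SL_2(\Z)$, which proves the claim.

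Suppose now that $M$ is finitely generated. By the claim, $\mathcal T$ is the normal closure in $M$ of a finite set, so $H_1(\mathcal T;\Z)$ is a finitely generated $\overline M$-module. Let $\Omega$ be the set of unordered orthogonal decompositions $H_1=L\oplus L^\perp$ into summands of rank $2$. Mess \cite{Me} proved that $\mathcal T$ is freely generated by a set of Dehn twists about separating curves, one for each element of $\Omega$. Two separating curves that induce the same decomposition lie in the same $\mathcal T$-orbit \cite{J1}. Hence $H_1(\mathcal T;\Z)$ is the permutation module $\Z\Omega$, and so $\overline M$ has only finitely many orbits on $\Omega$.

For a symplectic plane $L$ in $H_1\otimes\Q$, let $\pi_L$ be the projection to $L$ along $L^\perp$, and put $t(L)=\operatorname{tr}(\pi_{K_1}\pi_L)$. The function $t$ is $\overline M$-invariant. So if we fix $\{L,L^\perp\}\in\Omega$, the regular function $\gamma\mapsto t(\gamma L)$ takes only finitely many values on $\Sp_4(\Z)$. This subgroup is Zariski dense in the connected group $\Sp_4$, so the function is constant. But $\Sp_4(\Q)$ acts transitively on the rational symplectic planes, while $t(K_1)=2$ and $t(K_1^\perp)=0$. This contradiction completes the proof. \qed

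\medskip

We close with a problem that the methods of this article do not resolve.

\medskip
\noindent\textbf{Question.} Is there an algorithm that decides, from a finite presentation of a residually free group $S$, whether $\Aut(S)$ is finitely generated?

\end{document}
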